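# The quantum zipper from a first moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duplantier and Sheffield stated, and Sheffield proved, that welding two boundary arcs of a Liouville quantum gravity surface by quantum length produces SLE. The difficult step is to show that the reverse SLE flow glues arcs of equal quantum length. We prove this with one Gaussian first moment and Itô's formula. The difference of the two welded lengths is a continuous martingale of finite variation, so it vanishes. The proof uses no quantum wedges, ergodic theorem, Minkowski content or two-point estimate.

## 1. The theorem, and what is new

Let $\kappa=\gamma^2$ with $\gamma>0$, and put
$$Q=\frac2\gamma+\frac\gamma2,\qquad m(z)=\frac2\gamma\log|z|,\qquad G(z,w)=-\log|z-w|-\log|z-\bar w|.$$
Test functions are real elements of $C_c^\infty(\mathbb H)$. We write $G(z,\rho)$ and $G(\rho,\rho)$ for the integrals of $G$ against $\rho$ in one or both variables.

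The free boundary Gaussian free field $\tilde h$ is the centred Gaussian distribution, modulo additive constants, with $\operatorname{Var}(\tilde h,\rho)=G(\rho,\rho)$ when $\int\rho=0$. Let $\mu$ be the law of $\tilde h+m$ modulo constants. For a field $k$ and a conformal map $f$, set
$$k\bullet f=k\circ f+Q\log|f'|.$$
For $\gamma<2$, the quantum boundary length is
$$\nu_k(dx)=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/4}e^{\gamma k_\varepsilon(x)/2}\,dx,$$
where $k_\varepsilon(x)$ is the semicircle average. Adding a constant $\lambda$ to $k$ multiplies $\nu_k$ by $e^{\gamma\lambda/2}$.

Let $B$ be a Brownian motion with filtration $(\mathcal F_t)$, and let $W=\gamma B$. The reverse SLE flow is
$$f_t(z)=z-\int_0^t\frac{2\,ds}{f_s(z)}-W_t.\tag{1}$$

A *slit map* is a conformal map $F$ from $\mathbb H$ onto $\mathbb H$ minus a simple arc growing from $0$ into $\mathbb H$, such that $F(0)$ is the tip and $F(z)=z+O(1)$ at infinity. It extends continuously to $\mathbb R$. There it glues an interval $[b',0]$ to an interval $[0,b]$ by a decreasing homeomorphism.

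**Theorem 1** ([DS1], [S]). *Fix $T>0$. Let $k\sim\mu$ be independent of $B$, and put $h=k\bullet f_T$.*

**(a) Coupling.** *For every $\kappa>0$, the field $h$ has law $\mu$.*

*Now let $\kappa<4$, so that $f_T$ is the slit map of an $\mathrm{SLE}_\kappa$ segment.*

**(b) Equal lengths.** *Almost surely, $\nu_h[x',0]=\nu_h[0,x]$ for all $x'<0<x$ with $f_T(x')=f_T(x)$.*

**(c) Uniqueness.** *Almost surely, no other slit map glues the same pairs as $f_T$. Moreover, $(f_t)_{t\le T}$ is almost surely a measurable function of $h$.*

**(d) Stationarity.** *Let $\eta$ be an infinite $\mathrm{SLE}_\kappa$ independent of $k$, and let $F$ be the slit map of $\eta[0,T]$. Zipping down,*
$$(k,\eta)\longmapsto\big(k\bullet F,\ F^{-1}(\eta(T+\cdot))\big),$$
*preserves the law of $(k,\eta)$. It has an almost surely defined inverse, zipping up by quantum length, which also preserves this law.*

This is the main theorem of [DS1], whose proof is deferred there to [S]. The heuristic derivation of KPZ and the fractal measures for $4<\kappa<8$ in [DS1] are separate from it and are not treated here.

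**Previous proofs.** The difficulty lies in (b).

- Sheffield [S] constructs quantum wedges, proves that a wedge is stationary under unzipping by quantum length, and applies the ergodic theorem. See [BP, Chapter 8] for an exposition.
- Building on this, Benoist [Be] identified the common length with a multiplicative chaos on the Minkowski content of the curve. Holden and Powell [HP] treated $\kappa=4$.
- The simplest earlier proof I know is that of Powell and Sepúlveda [PS]. Starting from the work of Lawler and Rezaei [LR1], they construct one-sided conformal Minkowski contents and show that the two sides agree. They then prove that chaos is continuous in its reference measure and parameter, and pass to a limit. They also obtain an explicit constant and the case $\kappa=4$.
- Baverez and Jego [BJ] give an algebraic approach to the coupling for SLE loops. Their welding corollary uses known results on quantum length.

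**What is new.** The new contribution is the proof of (b) in Section 4. It compares the two lengths directly, without constructing a measure on the curve. It rests on the exact formula (5), which is the same for both sides, and on a filtration that contains the whole field $h$ at time zero.

The proofs of (a), (c) and (d) follow the short arguments of [DS1, S] and are included for completeness. Section 6, which Theorem 1 does not need, recovers Benoist's identification and the equality of lengths at $\kappa=4$.

## 2. Standard inputs

Besides stochastic calculus, we use four standard facts. None of them relates the free field to SLE.

**(S1) Boundary chaos** [DS2, §6], [BP]. Let $\gamma<2$ and $k\sim\mu$. The measure $\nu_k$ exists, is locally finite, has no atoms and charges every interval. Fix the constant by $(k,\sigma)=0$, for a test function with $\int\sigma\ne0$. Then the approximate masses of bounded intervals converge in $L^1$.

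**(S2) Change of coordinates** [DS2], [SW, Theorem 4.3]. Let $f$ be a deterministic conformal map of $\mathbb H$ into $\mathbb H$. Suppose it extends conformally across an open real interval and maps that interval into $\mathbb R$. Then almost surely $\nu_{k\bullet f}(E)=\nu_k(f(E))$ for all Borel subsets $E$ of the interval.

**(S3) The SLE trace** [RS]. For $\kappa\le4$, $\mathrm{SLE}_\kappa$ is a simple curve in $\mathbb H\cup\{0\}$ of zero area. For $\kappa<4$, its slit map at a fixed time is almost surely Hölder continuous on bounded sets.

**(S4) Removability** [JS, Corollary 2]. A Hölder domain is the image of the disc under a Hölder continuous conformal map. A homeomorphism of the sphere that is conformal off the boundary of a Hölder domain is a Möbius map. This is used only for (c) and (d).

Let $f_{s,t}$ be the flow (1) run from time $s$ to time $t$. It depends only on the increments of $B$ on $[s,t]$, and $f_t=f_{s,t}\circ f_s$.

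Reversing time in (1) shows that $f_{T-s,T}$ is the inverse of the centred forward Loewner map at time $s$, driven by $s\mapsto W_{T-s}-W_T$. Thus $\eta(s)=f_{T-s,T}(0)$ is an $\mathrm{SLE}_\kappa$. For $\kappa\le4$, (S3) now implies that almost surely, for all $s<t\le T$, the map $f_{s,t}=f_{t,T}^{-1}\circ f_{s,T}$ is a slit map. Its slit $\eta_{s,t}$ is traced injectively by $r\mapsto f_{r,t}(0)$, $r\in[s,t]$.

For real $x\ne0$, let $\tau_x>0$ be the time at which the solution of (1) reaches $0$. The map $f_t$ extends conformally across $\{x:\tau_x>t\}$.

**Lemma 2.** *Let $\kappa\le4$. The following hold almost surely.*

1. *On each half-line, $\tau_x$ increases with $|x|$, strictly while it is finite, and tends to $\infty$.*
2. *For fixed $t$, the map $f_t$ sends $\{x>0:\tau_x>t\}$ increasingly onto $(0,\infty)$. The same holds on the negative side.*
3. *For all $t\le T$ and $x'<0<x$, we have $f_t(x')=f_t(x)$ if and only if $\tau_{x'}=\tau_x\le t$.*

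*Proof.* (1) For $0<x<y$, the gap $f_t(y)-f_t(x)$ increases until time $\tau_x$. Also $|f_t(x)-x|\le2t+|W_t|$ as long as $|f_\cdot(x)|$ has stayed above $1$. The negative side is symmetric.

(2) Solve (1) backwards from the value $u\ne0$ at time $t$. The solution is $\pm\gamma$ times a Bessel process of dimension $1+4/\kappa\ge2$, so it does not hit $0$. Apply this to rational $u$ and use monotonicity and continuity.

(3) In (1), the drift of the real part points towards $0$, and the squared imaginary part grows at rate at most $4$. Hence
$$|f_{s,t}(z)|\le2|z|+\operatorname{osc}_{[s,t]}W+2\sqrt{t-s}.\tag{2}$$
Apply this to $f_{\tau_x}(z)=f_{s,\tau_x}(f_s(z))$. Letting $z\to x$ and then $s\uparrow\tau_x$ shows that $f_{\tau_x}(z)\to0$ as $z\to x$. So if $\tau_x\le t$, then $f_t(x)$ is the point $f_{\tau_x,t}(0)$ of the slit. If $\tau_x>t$, then $f_t(x)$ is a nonzero real number with the sign of $x$. The claim follows because the slit is simple and meets $\mathbb R$ only at $0$. ∎

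## 3. The coupling

Put $q_t(z)=\operatorname{Re}(2/f_t(z))$. Itô's formula gives
$$d\log f_t=-\frac{\gamma Q}{f_t^2}\,dt-\frac{\gamma}{f_t}\,dB_t,\qquad d\log f_t'=\frac2{f_t^2}\,dt.$$
Also
$$d\log\big(f_t(z)-f_t(w)\big)=\frac{2\,dt}{f_t(z)f_t(w)},$$
and the same holds with $f_t(w)$ replaced by its conjugate. Taking real parts,
$$d(m\bullet f_t)(z)=-q_t(z)\,dB_t,\qquad dG(f_t(z),f_t(w))=-q_t(z)q_t(w)\,dt.$$

Let $\rho$ be any test function, and let $\rho_t$ be the density of the push-forward of $\rho(z)\,dz$ by $f_t$. Set
$$a_t=(q_t,\rho),\qquad N_t=\exp\Big((m\bullet f_t,\rho)+\tfrac12G(\rho_t,\rho_t)\Big).$$
Since $\operatorname{Im}f_t(z)$ increases, $|q_t(z)|\le2/\operatorname{Im}z$. We may therefore integrate the two differentials against $\rho$, which gives
$$dN_t=-a_tN_t\,dB_t.\tag{3}$$
The process $a$ is bounded. So $N$ is a martingale and $\sup_{t\le T}N_t$ has all moments.

If $\int\rho=0$, then $\mathbb E[e^{(h,\rho)}\mid\mathcal F_T]=N_T$. Hence $\mathbb E\,e^{(h,\rho)}=N_0$, which is the Laplace functional of $\mu$. **This proves (a).**

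Applying (a) on $[t,T]$ shows that the field $h^t=k\bullet f_{t,T}$, taken modulo constants, satisfies
$$h^t\sim\mu,\qquad h^t\text{ is independent of }\mathcal F_t,\qquad h=h^t\bullet f_t.\tag{4}$$

## 4. Equality of the lengths

Let $\kappa<4$. Fix a test function $\chi$ with $\int\chi=1$. Choose the common additive constant of $k$, $h^t$ and $h$ so that $(h,\chi)=0$. The lengths welded by time $t$ are
$$R_t=\nu_h\{x>0:\tau_x\le t\},\qquad L_t=\nu_h\{x<0:\tau_x\le t\}.$$
These processes are increasing and start at $0$. They are finite and continuous by (S1) and Lemma 2(1). They are adapted to the completed filtration
$$\mathcal G_t=\sigma(h)\vee\mathcal F_t.$$
By Lemma 2(1) and 2(3), part (b) follows once we show that $R=L$.

Call a test function $\rho$ *neutral* if $\int\rho=-\gamma/2$. For such $\rho$, the measure $e^{(h,\rho)}\nu_h$ does not depend on the additive constant. With $N$ and $\rho_t$ as in Section 3, put
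$$\Phi_t(z)=N_t\,e^{\frac\gamma2G(z,\rho_t)}.$$

**Proposition 3.** *For neutral $\rho$, times $0\le s\le t\le T$ and $A\in\mathcal F_s$,*
$$\mathbb E\big[1_Ae^{(h,\rho)}(R_t-R_s)\big]=\Big(2-\frac\kappa2\Big)\,\mathbb E\Big[1_A\int_s^t\Phi_r(0)\,dr\Big]<\infty.\tag{5}$$
*The same formula holds with $L$ in place of $R$.*

The idea is as follows. As noted in [DS1], the expected boundary length is formally $|u|\,du$. So the expected unwelded length between $0$ and $x$ is $f_t(x)^2/2$. Its drift is $-(2-\kappa/2)$, whatever the sign of $x$. The proof carries the weight $e^{(h,\rho)}$ through this computation.

*Proof.* **Step 1: a Gaussian first moment.** For a field $k\sim\mu$ and neutral $\sigma$,
$$\mathbb E\big[e^{(k,\sigma)}\nu_k(du)\big]=e^{(m,\sigma)+\frac12G(\sigma,\sigma)}\,|u|\,e^{\frac\gamma2G(u,\sigma)}\,du.\tag{6}$$
To see this, let $\theta$ be the uniform probability measure on the semicircle of radius $\varepsilon$ about $u$. Then $\sigma+\frac\gamma2\theta$ has total mass zero, so $(k,\sigma+\frac\gamma2\theta)$ is Gaussian, with mean given by $m$ and variance given by $G$. We have $G(\theta,\theta)=-2\log\varepsilon$, whose contribution cancels the factor $\varepsilon^{\gamma^2/4}$. We also have $e^{\frac\gamma2(m,\theta)}=\max(|u|,\varepsilon)$. Letting $\varepsilon\to0$, using (S1) in the normalisation $(k,\sigma)=0$, gives (6).

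**Step 2: the unwelded length.** Fix a real $x\neq0$, of either sign, and let
$$V_t=\nu_h\{y\text{ between }0\text{ and }x:\ \tau_y>t\}.$$
If $t\ge\tau_x$, then $V_t=0$. If $t<\tau_x$, then $V_t$ is the $\nu_{h^t}$-length of the interval between $0$ and $f_t(x)$. This follows from (4), Lemma 2(2), and (S2) applied conditionally on $\mathcal F_t$.

Now $(h,\rho)=(h^t,\rho_t)+Q(\log|f_t'|,\rho)$, and $\rho_t$ is neutral. So (4) and (6) give
$$\mathbb E\big[e^{(h,\rho)}V_t\mid\mathcal F_t\big]=N_tI_t,\qquad I_t=1_{\{t<\tau_x\}}\int_0^{f_t(x)}u\,e^{\frac\gamma2G(u,\rho_t)}\,du.\tag{7}$$
The integral is oriented, so (7) is valid for both signs of $x$.

**Step 3: Itô's formula.** Use the uncentred maps $g_t=f_t+W_t$, which satisfy $\partial_tg_t=-2/f_t$. For real $v$, put
$$\Psi_t(v)=e^{\frac\gamma2G(v-W_t,\rho_t)}=\exp\Big(-\gamma\int\log|v-g_t(z)|\,\rho(z)\,dz\Big).$$
This function is $C^1$ in $t$ and smooth in $v$. Take $u=v-W_t$ and $\zeta=f_t(z)$ in the identity
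$$\frac{2u}{\zeta(u-\zeta)}=\frac2{u-\zeta}+\frac2\zeta,$$
and integrate its real part against $-\gamma\rho$. The result is
$$(v-W_t)\,\partial_t\Psi_t=2\,\partial_v\Psi_t-\gamma a_t\Psi_t.\tag{8}$$

For $t<\tau_x$, set
$$U(t,w)=\int_w^{g_t(x)}(v-w)\Psi_t(v)\,dv,\qquad J_t=\int_{W_t}^{g_t(x)}\Psi_t(v)\,dv,$$
so that $I_t=U(t,W_t)$. At $w=W_t$ we have $\partial_wU=-J_t$ and $\partial_w^2U=\Psi_t(W_t)$. By (8),
$$\partial_tU=-2\Psi_t(g_t(x))+\int_{W_t}^{g_t(x)}\big(2\partial_v\Psi_t-\gamma a_t\Psi_t\big)\,dv=-2\Psi_t(W_t)-\gamma a_tJ_t.$$
The random function $U$ is adapted, $C^1$ in $t$ and $C^2$ in $w$. So Itô's formula applies, and gives
$$dI_t=-\gamma J_t\,(dB_t+a_t\,dt)-\Big(2-\frac\kappa2\Big)\Psi_t(W_t)\,dt.$$
By (3), $d\langle N,I\rangle_t=\gamma a_tN_tJ_t\,dt$. In the product rule this cancels the drift term containing $a_t$. Hence, for $t<\tau_x$,
$$d(N_tI_t)=-N_t(\gamma J_t+a_tI_t)\,dB_t-\Big(2-\frac\kappa2\Big)\Phi_t(0)\,dt.\tag{9}$$
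Since $I_t\to0$ as $t\uparrow\tau_x$, there is no jump at $\tau_x$.

**Step 4: expectations.** For $t\le T$ and $z\in\operatorname{supp}\rho$, the point $g_t(z)$ stays in a deterministic compact subset of $\mathbb H$. Hence $\Psi_t(v)\le C(1+|v|)^C$. Also, $g_t(x)$ lies between $W_t$ and $x$. So $I_t$, $|J_t|$ and $\Psi_t(W_t)$ are bounded by a polynomial in $\sup_{[0,T]}|W|$.

The stochastic integral in (9), stopped at $\tau_x$, is therefore a true martingale, and the right side of (5) is finite. From (7) and (9),
$$\mathbb E\big[1_Ae^{(h,\rho)}(V_s-V_t)\big]=\Big(2-\frac\kappa2\Big)\mathbb E\Big[1_A\int_s^t1_{\{r<\tau_x\}}\Phi_r(0)\,dr\Big].$$
As $x\to+\infty$, the difference $V_s-V_t$ increases to $R_t-R_s$. As $x\to-\infty$, it increases to $L_t-L_s$. In both cases $\tau_x\uparrow\infty$, and monotone convergence gives (5). ∎

The last step is the classical fact that a continuous adapted increasing process is determined by its Doléans measure.

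**Lemma 4.** *Let $D$ be a continuous $(\mathcal G_t)$-adapted process of finite variation with $D_0=0$. Suppose that, for all neutral $\rho$, all $s\le t\le T$ and all $A\in\mathcal F_s$, the variable $1_Ae^{(h,\rho)}(D_t-D_s)$ is integrable with mean zero. Then $D\equiv0$ almost surely.*

*Proof.* For any test function $\phi$, the function $\rho=\phi-(\frac\gamma2+\int\phi)\chi$ is neutral, and $(h,\rho)=(h,\phi)$. Taking $\phi=0$ shows that $D_t$ is integrable.

Consider the two finite measures $1_A(D_t-D_s)^\pm\,d\mathbb P$. They give each vector $((h,\phi_1),\dots,(h,\phi_n))$ the same, everywhere finite, Laplace transform. So they agree on $\sigma(h)$. That is,
$$\mathbb E[1_{A\cap A'}(D_t-D_s)]=0\qquad\text{for all }A\in\mathcal F_s,\ A'\in\sigma(h).$$
These intersections form a $\pi$-system generating $\mathcal G_s$, so $D$ is a $(\mathcal G_t)$-martingale. A continuous martingale of finite variation is constant. ∎

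By Proposition 3, Lemma 4 applies to $D=R-L$. Hence $R=L$. **This proves (b).**

Note that $B$ is not a Brownian motion in $(\mathcal G_t)$, and we never need it to be. All the stochastic calculus took place in $(\mathcal F_t)$.

## 5. Uniqueness and stationarity

**Proof of (c).** The removability argument is from [S], where it is credited to Smirnov.

Suppose a slit map $F$ glues the same pairs as $f_T$. Then $F\circ f_T^{-1}$ extends to a homeomorphism of $\overline{\mathbb H}$. By reflection it extends to a homeomorphism of the sphere, conformal off the union $K$ of $\eta[0,T]$ and its mirror image. By (S3) and reflection of $f_T$, the complement of $K$ is a Hölder domain in the sphere. By (S4), the homeomorphism is Möbius. It fixes $0$ and equals $z+O(1)$ at infinity, so $F=f_T$.

For measurability, let $B$ and $\tilde B$ be conditionally independent samples of the driving motion on $[0,T]$, given $h$. Let $[0,b]$ and $[0,\tilde b]$ be the right-hand intervals glued by $f_T$ and $\tilde f_T$.

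On the event $b\le\tilde b$, put $t=\tilde\tau_b\le T$. By (b) and Lemma 2, both $f_T$ and $\tilde f_t$ glue exactly $[0,b]$ to the negative axis, according to $\nu_h$-length. Since $\nu_h$ charges every interval, they glue the same pairs. Hence $\tilde f_t=f_T$, and comparing half-plane capacities gives $t=T$. A slit determines its driving function, so $\tilde B=B$.

The event $\tilde b\le b$ is symmetric. The conditional law of $B$ given $h$ is therefore a point mass. ∎

**Proof of (d).** The map $F$ has the law of $f_T$. By the Markov property of SLE, the new curve is an SLE independent of $(k,F)$. So (a) shows that zipping down preserves the law.

By (b) and (c), $F$ is recovered from $k\bullet F$ by welding according to quantum length for capacity time $T$. The image pair therefore determines $\eta$, and it determines $k$ off $\eta[0,T]$.

Finally, a free field is determined by its restriction to the complement of an independent closed set of zero area. Indeed, condition on the set. A Cameron–Martin function that annihilates all mean-zero test functions supported off the set is constant almost everywhere. So the pairings with these test functions span a dense subspace of the Gaussian space.

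Thus zipping down has an almost surely defined measurable inverse, which necessarily preserves the law. ∎

The proof of Theorem 1 is complete.

## 6. Two complements

### 6.1 The length as a chaos on the curve

As an application, [DS1] identifies the welded length with $e^{\gamma k/2}$ times the natural parametrization of SLE. This was proved in [Be] and again in [PS]. It also follows from (5) and Lemma 4.

Let $\kappa<4$ and $d=1+\kappa/8$. In this subsection only, we use two more facts.

- SLE carries its $d$-dimensional Minkowski content measure $\Theta$. It has no atoms, charges every segment, and transforms with the factor $|f'|^d$ under conformal maps [LR1]. By [LR1] and the two-point bound of [LR2],
$$\mathbb E[\Theta(dz)\Theta(dw)]\le C|z|^{d-2}|z-w|^{d-2}\,dz\,dw\qquad(|z|\le|w|).\tag{10}$$
- Since $\kappa/4<d$, the chaos $\lim_{\varepsilon\to0}\varepsilon^{\kappa/8}e^{\gamma k_\varepsilon/2}\Theta$ of an independent field, defined with circle averages, exists in the $L^2$ regime and has no atoms [BP]. Since $\gamma Q/2-\kappa/8=d$, it is invariant under the change of coordinates $k\mapsto k\bullet f$ [Be, §2], [PS, §2.2].

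**Theorem 5.** *Let $S_t$ be the mass of $\eta[T-t,T]$ for the chaos of $k$. There is a constant $C_\kappa\in(0,\infty)$ such that almost surely $S_t=C_\kappa R_t$ for all $t\le T$.*

*Proof.* Put $H(z)=|z|(2\operatorname{Im}z)^{-\kappa/8}$. For an infinite SLE, let
$$\xi=\int_{\eta[0,1]}H\,d\Theta,\qquad Y_n=\int_{|z|\le n}H\,d\Theta.$$
The measure $H\Theta$ scales with exponent $1-\kappa/8+d=2$, so $Y_n$ has the law of $n^2Y_1$. By (10),
$$\mathbb EY_1^2\le C\iint_{|z|,|w|\le1}(\operatorname{Im}z\operatorname{Im}w)^{-\kappa/8}\,|\operatorname{Re}(z-w)|^{d-2}\,dz\,dw<\infty.$$
By (2), the radius $\varrho$ of $\eta[0,1]$ has Gaussian tails. Hölder's inequality gives
$$\mathbb E\xi^{3/2}\le\sum_{n\ge1}n^3\|Y_1\|_2^{3/2}\,\mathbb P(\varrho>n-1)^{1/4}<\infty.$$

By invariance, $S_t-S_s$ is the mass of $\eta_{s,t}$ for the chaos of $h^t$. As in the proof of (d), $h^t$ is $\mathcal G_t$-measurable, so $S$ is adapted. Repeat Step 1 at an interior point, where $G(\theta,\theta)=-\log\varepsilon-\log(2\operatorname{Im}z)$. This gives
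$$\mathbb E\big[e^{(h,\rho)}(S_t-S_s)\mid\mathcal F_t\big]=\int_{\eta_{s,t}}\Phi_tH\,d\Theta.\tag{11}$$
The push-forward of $\rho$ by $g_t$ has deterministically bounded density and support. So $\Phi$ is jointly continuous and $\Phi_t(z)\le CN_t(1+|z|+|W_t|)^C$. In particular (11) is integrable, and $S$ is finite and continuous.

Divide $[s,t]$ into $n$ intervals $[t_{j-1},t_j]$ of length $\delta$. By scaling, the $H\Theta$-mass of $\eta_{t_{j-1},t_j}$ is $\delta\xi_j$, where $\xi_j$ has the law of $\xi$ and is independent of $\mathcal F_{t_{j-1}}$. Let
$$\omega_n=\max_j\ \sup_{z\in\eta_{t_{j-1},t_j}}|\Phi_{t_j}(z)-\Phi_{t_{j-1}}(0)|.$$
By (2) and dominated convergence, $\|\omega_n\|_3\to0$. Applying (11) on each interval gives, for $A\in\mathcal F_s$,
$$\Big|\mathbb E\big[1_Ae^{(h,\rho)}(S_t-S_s)\big]-\mathbb E\xi\cdot\mathbb E\Big[1_A\sum_j\delta\,\Phi_{t_{j-1}}(0)\Big]\Big|\le T\|\xi\|_{3/2}\|\omega_n\|_3.$$
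Letting $n\to\infty$, we see that $S$ satisfies (5) with $\mathbb E\xi$ in place of $2-\kappa/2$. Apply Lemma 4 to $S-C_\kappa R$, where $C_\kappa=\mathbb E\xi/(2-\kappa/2)$. ∎

### 6.2 The critical case

Let $X$ be a free boundary field with $(X,\chi)=0$. As $\gamma\uparrow2$, the measures $\nu_X^\gamma/(4-2\gamma)$ converge vaguely in probability to the critical measure $\nu_X^*$ [APS, §4.1]. This measure has no atoms (see [P]). For $\kappa=4$ and $h=X+m$, define $\nu_h=|x|\,\nu_X^*$.

**Theorem 6.** *Theorem 1(b) also holds for $\kappa=4$.*

*Proof.* As in [HP] and [PS], we let $\gamma\uparrow2$. Build $h_\gamma$ from the same $\tilde h$ and $B$ for all $\gamma\le2$. Let $X_\gamma=h_\gamma-\frac2\gamma\log|\cdot|$, normalised by $(X_\gamma,\chi)=0$.

By (a), all the $X_\gamma$ have the same law. By continuity of (1) in $W$, we have $(X_\gamma,\phi)\to(X_2,\phi)$ for every test function $\phi$. Regard fields as points of $\mathbb R^{\mathbb N}$, using a countable dense family of test functions. Since the law is fixed, Lusin's theorem gives $\nu^*_{X_\gamma}\to\nu^*_{X_2}$ in probability. For the same reason, the distance between $\nu^\gamma_{X_\gamma}/(4-2\gamma)$ and $\nu^*_{X_\gamma}$ tends to zero in probability. Hence
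$$\frac{|x|\,\nu^\gamma_{X_\gamma}}{4-2\gamma}\longrightarrow|x|\,\nu^*_{X_2}\quad\text{vaguely in probability.}$$

By comparison for the equation $\partial_tg=-2/(g-W)$, changing $W$ by at most $\varepsilon$ moves each endpoint of $\{0\}\cup\{x:\tau_x\le t\}$ by at most $\varepsilon$. So these endpoints converge as $\gamma\uparrow2$. The limit measure has no atoms, so $L_t=R_t$ passes to the limit for each $t$. By continuity it holds for all $t\le T$ at once, and Lemma 2 finishes the proof. ∎
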